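# Second instability threshold and circular motion of cavity solitons under delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delayed optical feedback sets a cavity soliton into uniform motion when the feedback rate $\eta$ exceeds a threshold inversely proportional to the delay time $\tau$. We show analytically that in two transverse dimensions there is a second threshold, proportional to $\tau^{-1/2}$. For weak feedback, a soliton locked at a fixed distance from its delayed image keeps its direction when $-1/2<\chi\eta^2\tau<2.30\ldots$, where $\chi$ is an explicit overlap integral. Outside this window it is unstable to turning or to transverse oscillations. We also prove that a single soliton in a homogeneous cavity can move on a stable circular orbit at arbitrarily weak feedback. The feedback phase selects the locking distance, and the carrier lifetime only rescales the delay.

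---

Localized structures are a basic form of self-organization in driven dissipative media. In optics they appear as cavity solitons, spots of light in the transverse plane of a broad-area resonator. They can be written and erased individually in semiconductor microcavities [1,2], and their use for storing and routing information depends on how well their motion can be controlled.

A soliton can start to move by itself because of slow material relaxation [3], heating [4], or delayed feedback [5,6]. For an injected semiconductor cavity, Pimenov *et al.* [7] found the drift threshold $\eta_0\propto1/\tau$ as a function of the feedback phase and the carrier decay rate, together with the velocity just above it. The corresponding normal form was given in Ref. [8]. In a laser with a saturable absorber, a long delay was later shown to make one-dimensional solitons zigzag with a period close to $\tau$ [9,10]. In the plane, a point particle repelled by its delayed position was found to settle into uniform straight motion [11]. Circular motion is known for cavity solitons guided by a boundary [12], and self-induced orbits are known for deformable swimmers [13] and walking droplets [14]. To our knowledge, it has not been determined whether the direction of the delay-induced drift of a two-dimensional soliton stays stable far above $\eta_0$.

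In this Letter we answer this question for solitons locked to their delayed image, working with the full field equations. We find the window in which straight motion is stable, with no upper restriction on the delay, and we construct stable circular orbits. Both effects come from the second echo, that is, from the imprint of the soliton at time $t-2\tau$. They are therefore absent from a description of first order in $\eta$. We then show that the coefficient responsible for them is nonzero, and give its dependence on the carrier lifetime.

The cavity is described by the model of Ref. [7],

$$
\partial_tE=-(\mu+i\theta)E+2C(1-i\alpha)(N-1)E+E_i+\eta e^{i\varphi}[E(t)-E(t-\tau)]+i\nabla^2E, \tag{1}
$$

$$
\partial_tN=-\gamma\left[N-I+(N-1)|E|^2-d\nabla^2N\right], \tag{2}
$$

for the field $E$ and the carrier density $N$ in the plane $\mathbf r=(x,y)$. Here $\mu$ is the loss, $\theta$ the detuning, $\alpha$ the linewidth enhancement factor, $I\ne1$ the current, and $\varphi$ the feedback phase. The bistability parameter $C$, the injection $E_i$, the carrier decay rate $\gamma$, and the diffusion coefficient $d$ are positive. The device is below the lasing threshold, $\mu>2C\max(I-1,0)$. As in Ref. [7], $\mu$ and $\theta$ are held fixed when the feedback is varied.

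Let $u$ be the deviation of $(\operatorname{Re}E,\operatorname{Im}E,N)$ from the homogeneous background $(E_b,N_b)$. Then

$$
\partial_tu=F(u)+\eta B\,[u(t)-u(t-\tau)], \tag{3}
$$

where the matrix $B$ rotates the field components by $\varphi$ and annihilates the carrier component. We write $\langle u_1,u_2\rangle=\int u_1^Tu_2\,d\mathbf r$ and denote the Sobolev spaces by $H^m$. Our starting assumption is that the cavity supports a stable soliton without feedback.

**(A)** At $\eta=0$ there is a smooth, radially symmetric, exponentially localized stationary solution $U$. The zero eigenvalue of $L=F'(U)$ has the spectral projection $P=\sum_{j=x,y}\partial_jU\langle\Psi_j,\cdot\rangle$, and $e^{tL}(1-P)$ decays exponentially in $L^2$.

Thus $L^\dagger\Psi_j=0$ and $\langle\Psi_i,\partial_jU\rangle=\delta_{ij}$. By symmetry, $\Psi_j=\partial_j\Phi$ with a radial $\Phi$. We write $L=L_\infty+V$, where $L_\infty$ is the linearization at the background and $V=O(|U|)$ is a radial matrix function. We also put $\tilde L=L-P$ and $G=\tilde L^{-1}$. The semigroup $e^{t\tilde L}$ decays in $L^2$, and hence in $H^2$ and $H^4$, the domains of $L$ and $L^2$. Conjugation with a weak exponential weight is a small perturbation of $\tilde L:H^{m+2}\to H^m$, so $G$ is also bounded in spaces with such weights.

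Let $\Sigma u(x,y)=u(x+s,y)$, let $\partial_\vartheta=x\partial_y-y\partial_x$, and let $S=\Sigma e^{\Omega\partial_\vartheta}$ combine this shift with a rotation by $\Omega$. The results are expressed through the integrals

$$
f(s)=\langle\Psi_x,B\Sigma U\rangle, \tag{4}
$$

$$
T(\Omega,s)=\langle\Psi_y,BSGB\Sigma U\rangle,\qquad \chi(s)=\langle\Psi_y,B\Sigma GB\Sigma\,\partial_yU\rangle. \tag{5}
$$

The function $f$ measures the push of the delayed image at distance $s$. The function $T$ measures the sideways push of the second echo, and is odd and $2\pi$-periodic in $\Omega$.

For a shift by any vector $\mathbf s$, isotropy gives $\langle\Psi_i,BU(\cdot+\mathbf s)\rangle=f(|\mathbf s|)s_i/|\mathbf s|$. Differentiating this relation, and using $\partial_\vartheta\Sigma U=-s\Sigma\partial_yU$ in (5), we get

$$
\langle\Psi_i,B\Sigma\partial_jU\rangle=\operatorname{diag}(f',f/s)_{ij},\qquad \partial_\Omega T=-s\langle\Psi_y,BSGB\Sigma\partial_yU\rangle. \tag{6}
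$$

In particular, $\partial_\Omega T(0,s)=-s\chi(s)$. We call $s_*>0$ a *locking distance* if $f(s_*)=0$ and $f'_*\equiv f'(s_*)<0$, and we put $\chi_*=\chi(s_*)$. Locking distances with $\chi_*\neq0$ will be shown to exist below.

To find solitons moving along lines and circles, we look for solutions $e^{-tX}u(\mathbf r)$ with

$$
X=\mathbf v\cdot\nabla+\frac\Omega\tau\,\partial_\vartheta,\qquad \mathbf v=\frac s\tau\Big(h,\frac\Omega2\Big),\qquad h=\frac\Omega2\cot\frac\Omega2 . \tag{7}
$$

With this parametrization $e^{\tau X}=S$. For $\Omega=0$ the soliton moves along the $x$ axis with speed $s/\tau$. Otherwise it moves on a circle of radius $s/|2\sin(\Omega/2)|$. We take $\eta$ small and $\eta\tau\ge1$. The estimates are uniform for $s$ in compact subsets of $(0,\infty)$ and $\Omega$ in compact subsets of $(-2\pi,2\pi)$.

The operator $X$ is not small relative to $L$, so we first bound the resolvent of $\tilde L+X$, taken on its maximal domain. The product $e^{-tX}e^{t(\tilde L+X)}$ is the propagator generated by $e^{-tX}\tilde Le^{tX}$. Since $V-P$ commutes with rotations, this generator is $\tilde L$ with $V-P$ translated by at most $|\mathbf v|t$. It differs from $\tilde L$ by a bounded operator of norm $O(|\mathbf v|t)$.

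Choose $t_0$ with $\|e^{t_0\tilde L}\|\le1/4$. As $e^{tX}$ is an isometry, $\|e^{t_0(\tilde L+X)}\|\le1/2$ for large $\tau$. Hence $(\lambda-\tilde L-X)^{-1}$ is uniformly bounded in $H^2$ and $H^4$ in a fixed half-plane $\operatorname{Re}\lambda\ge-\delta_0$ with $\delta_0>0$. On a smooth localized function $\phi$ the resolvent identity gives

$$
(\lambda-\tilde L-X)^{-1}\phi=-G\phi+O(|\lambda|+1/\tau). \tag{8}
$$

We now set $u=U+w$ and $\mathcal N(w)=F(U+w)-Lw$, and consider

$$
(\tilde L+X)w+\mathbf v\cdot\nabla U+\mathcal N(w)+\eta B(1-S)(U+w)=0. \tag{9}
$$

Since $H^4$ is an algebra, the contraction principle gives a unique small solution, continuous in $(s,\Omega)$. By (8), $w=\eta w_1+O(\eta^2+1/\tau)$, where $w_1=-GB(1-\Sigma)U$ is even in $y$. This yields an exact solution of Eq. (3) if and only if $Pw=0$. Pairing (9) with $\Psi_x$ and $\Psi_y$ and using parity, we find

$$
\begin{aligned}
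\langle\Psi_x,w\rangle&=v_x-\eta f(s)+O(\eta^2),\\
\langle\Psi_y,w\rangle&=v_y-\eta^2T(\Omega,s)+O(\eta^3+\eta/\tau).
\end{aligned} \tag{10}
$$

For straight motion $w$ is even in $y$, and only the first condition remains. Its leading part, $s=\eta\tau f(s)$, has the form of the velocity balance of the particle model [11]. For $s\to0$ it gives the threshold of Ref. [7],

$$
\eta_0=\frac1{\tau f'(0)}=\frac{1+b/\gamma}{\tau\sqrt{1+a^2}\,\cos(\varphi-\varphi_{\min})}, \tag{11}
$$

with constants $a$, $b$, and $\varphi_{\min}$ independent of $\gamma$. We are concerned with the regime far above this threshold, in which $\varepsilon=\eta+(\eta\tau)^{-1}$ is small. By (10) and the intermediate value theorem, each locking distance then gives a straight solution with $s=s_*+O(\varepsilon)$.

To study stability, we add a perturbation proportional to $e^{\lambda t}$ in the moving frame. It lies in the kernel of

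$$
\Delta=\lambda-L-Z,\qquad Z=X+\mathcal N'(w)+\eta B(1-zS),\qquad z=e^{-\lambda\tau}.
$$

For $|z|\le2$ and $\operatorname{Re}\lambda\ge-\delta_0$, the operator $R=(\Delta+P)^{-1}$ is uniformly bounded and analytic in $\lambda$ and $z$, regarded as independent variables. Thus $\Delta$ is invertible exactly when the $2\times2$ matrix $M_{ij}=(1+\lambda)^2[\delta_{ij}-\langle\Psi_i,R\partial_jU\rangle]$ is, and multiplicities of eigenvalues are orders of zeros of $\det M$. The relation $(1+\lambda)R\partial_jU=\partial_jU+RZ\partial_jU$ and its adjoint give the exact formula

$$
M_{ij}=\lambda(1+\lambda)\delta_{ij}-\langle\Psi_i,Z\partial_jU\rangle-\langle Z^\dagger\Psi_i,RZ\partial_jU\rangle. \tag{12}
$$

The second term is $O(\eta)$, independent of $\lambda$, and affine in $z$. The third is $O(\eta^2)$ together with its derivatives. In particular, all eigenvalues with $\operatorname{Re}\lambda\ge-\tau^{-1}\ln2$ satisfy $\lambda=O(\eta)$.

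We call a solution *unstable* if it has an eigenvalue with $\operatorname{Re}\lambda>0$. We call it *stable* if the family of its translated and rotated copies exponentially attracts all nearby histories in $C([-\tau,0],H^2)$ under the nonlinear equation (3). This family has three tangent vectors, $\partial_xu$, $\partial_yu$, and $\partial_\vartheta u$, all in $H^2$. For $\Omega\neq0$ this holds because (9) gives $Xw\in H^2$. For $\Omega=0$ it holds because (9) can also be solved with a weak exponential weight.

A solution is stable whenever these three modes account for all zeros of $\det M$ in $\operatorname{Re}\lambda\ge0$. Indeed, away from these zeros $\Delta^{-1}$ is then uniformly bounded in a slightly larger half-plane. The same follows for the resolvent of the linear delay semigroup on $H^2\times L^2([-\tau,0],H^2)$ [15]. By the Gearhart–Prüss theorem [16], a semigroup on a Hilbert space decays exponentially if its resolvent is uniformly bounded in the right half-plane. Every linear perturbation is therefore a symmetry mode plus an exponentially decaying remainder. Fix a time after which the remainder is at most one quarter of the initial perturbation. The nonlinear evolution over this time is smooth and commutes with the rigid motions, which are isometries. It therefore at least halves any sufficiently small distance to the family, and iteration proves stability.

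For straight motion $M$ is diagonal by parity. We put $\zeta=1-z$ and begin with longitudinal perturbations. The mode $\partial_xu$ gives $M_{xx}=0$ at $\lambda=\zeta=0$, so that (6) and (12) yield

$$
M_{xx}=a_1\lambda+\eta a_2\zeta+O(|\lambda|^2+\eta^2|\zeta|^2), \tag{13}
$$

with real $a_1=1+O(\eta^2)$ and $a_2=|f_*'|+O(\varepsilon)$. At a zero with $\operatorname{Re}\lambda\ge0$ this implies $\lambda=O(\eta|\zeta|)$, while $|z|\le1$ implies $\operatorname{Re}\zeta\ge|\zeta|^2/2$. The real part of (13) then gives $\eta a_2|\zeta|^2/2\le O(\eta^2|\zeta|^2)$, so $\zeta=\lambda=0$. This zero is simple because $a_1+\eta\tau a_2>0$. There is thus no longitudinal instability, however long the delay.

Transverse perturbations behave differently, because translation and rotation form a Jordan chain. Applying $\partial_y$ and $\partial_\vartheta$ to the profile equation $v\partial_xu+F(u)+\eta B(1-\Sigma)u=0$, where $s=v\tau$, we obtain

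$$
\Delta|_{\lambda=0}\,\partial_yu=0,\qquad \Delta|_{\lambda=0}\,\partial_\vartheta u+v(1-\eta\tau B\Sigma)\partial_yu=0. \tag{14}
$$

Here $1-\eta\tau B\Sigma$ is the total derivative $d\Delta/d\lambda$ at zero. Hence $M_{yy}(\lambda,e^{-\lambda\tau})$ vanishes at least to second order at $\lambda=0$. This means $M_{yy}(0,1)=0$ and $\tau\partial_zM_{yy}(0,1)=\partial_\lambda M_{yy}(0,1)=1+O(\eta^2)$. Moreover, (8) and (12) give $\partial_z^2M_{yy}(0,z)=2\eta^2[\chi_*+O(\varepsilon)]$ uniformly in $z$. With $\nu=\lambda\tau$ and $\chi_*\neq0$, Taylor's formula for $\lambda=O(\eta)$ reads

$$
\tau M_{yy}=[1+O(\eta)]\,\nu-[1+O(\eta^2)]\,\zeta+K[1+O(\varepsilon)]\,\zeta^2,\qquad K=\chi_*\eta^2\tau. \tag{15}
$$

The errors are uniform in $K$, and the limiting characteristic function is

$$
D_0(\nu)=\nu-(1-e^{-\nu})+K(1-e^{-\nu})^2. \tag{16}
$$

The zeros of $D_0$ in $\operatorname{Re}\nu\ge0$ obey $|\nu|\le2+4|K|$, and $D_0=(K+\tfrac12)\nu^2+O(\nu^3)$ near the origin. For $K<-1/2$ there is therefore a positive real zero. For $K=0$, a nonzero root satisfies $\int_0^1e^{-\nu t}dt=1$, which is impossible in $\operatorname{Re}\nu\ge0$. On the imaginary axis,

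$$
e^{iq}D_0(iq)=(1-2K)(1-\cos q)-q\sin q+i(q\cos q-\sin q).
$$

A root with $q\ne0$ requires $\tan q=q$ and $K=-1/(2\cos q)$, so that $|K|=\tfrac12\sqrt{1+q^2}$. The smallest positive solution, $q_1=4.4934\ldots$, has $\cos q_1<0$ and corresponds to

$$
K_H=\tfrac12\sqrt{1+q_1^2}\approx2.3017 . \tag{17}
$$

Along a branch of roots, $dK/d\nu=-(1+2Kz)/\zeta$, and the real part of this expression on the imaginary axis is $K-1/2$. All crossings at $K\ge K_H$ are thus from left to right as $K$ grows. We conclude that $D_0$ has a zero with positive real part for $K<-1/2$ and for $K>K_H$. Between these values its only zero in $\operatorname{Re}\nu\ge0$ is the double one at the origin.

For bounded $K$, Hurwitz's theorem transfers these conclusions to (15), whose double zero at the origin is exact. For $K\to\pm\infty$ we put $\nu=2\pi i+\xi/\sqrt{|K|}$. As $\varepsilon\to0$, the function (15) then tends to $2\pi i\pm\xi^2$, which has a zero with $\operatorname{Re}\xi>0$ for either sign. This proves our first result.

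**(I)** *Let (A) hold, and let $s_*$ be a locking distance with $\chi_*\ne0$. For every $\delta>0$ and all sufficiently small $\varepsilon=\eta+(\eta\tau)^{-1}$, the soliton moving along a straight line with speed $[s_*+O(\varepsilon)]/\tau$ is stable if*

$$
-\tfrac12+\delta\le\chi_*\eta^2\tau\le K_H-\delta .
$$

*It is unstable if $\chi_*\eta^2\tau\le-\tfrac12-\delta$ or $\chi_*\eta^2\tau\ge K_H+\delta$.*

At large delay the second threshold is therefore

$$
\eta_1=\sqrt{\frac{K_c}{\chi_*\tau}}\,[1+o(1)],\qquad K_c=\begin{cases}-1/2,&\chi_*<0,\\ K_H,&\chi_*>0.\end{cases} \tag{18}
$$

For $\chi_*<0$ the critical mode is real and bends the trajectory. For $\chi_*>0$ it oscillates across the direction of motion with the universal period $2\pi\tau/q_1\approx1.40\,\tau$. Both its direction and its period distinguish this mode from the zigzagging of Ref. [9]. A description of first order in $\eta$ corresponds to $K=0$ and misses both instabilities.

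The loss of stability at long delays is not restricted to weak feedback. Fix any $\eta$, and suppose that localized straight solutions $u_\tau$, even in $y$, converge in $H^2$ as $\tau\to\infty$, with $v\tau$ tending to a finite positive limit. Consider $F'(u_\tau)+v\partial_x+\eta B(1-z\Sigma)$ on functions odd in $y$. Suppose that at $z=1$ and $\tau=\infty$ its zero eigenvalue is isolated and algebraically simple. It then continues to eigenvalues $\lambda_\tau(z)$, analytic near $z=1$, which converge to $\lambda_\infty(z)$. Treating $z$ as an independent variable in this way is the usual device in the theory of long delays [17].

By (14), the equation $\lambda=\lambda_\tau(e^{-\lambda\tau})$ has at least a double root at zero. For $\tau\to\infty$ and $\zeta\to0$ it therefore reads $\nu-\zeta-\tfrac\tau2[\lambda_\infty''(1)+o(1)]\zeta^2=0$, with real $\lambda''_\infty(1)$. The scaling near $\nu=2\pi i$ used above shows that *if $\lambda_\infty''(1)\ne0$, these solutions are unstable for all sufficiently large $\tau$.*

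To obtain circular orbits, we return to weak feedback and keep $\Lambda=\eta^2\tau$ fixed. After division by $\eta$ and $\eta^2$, the right-hand sides of (10) become $-f(s)$ and $s\Omega/(2\Lambda)-T(\Omega,s)$, up to continuous terms of order $\eta$. Let $\Omega_*\in(0,2\pi)$ satisfy the first of the relations

$$
\frac{s_*\Omega_*}{2}=\Lambda T(\Omega_*,s_*),\qquad K=-\frac{\Lambda}{s_*}\,\partial_\Omega T(\Omega_*,s_*). \tag{19}
$$

The second relation extends the definition of $K$ in (15). Since $T(\pi,s)=0$, we have $\Omega_*\neq\pi$. If $K\ne-1/2$, the limiting system has a nonsingular triangular Jacobian. Brouwer's theorem then gives an exact rotating solution with $(s,\Omega)=(s_*,\Omega_*)+O(\eta)$.

The rows of $M$ now have different orders of magnitude. We differentiate $Lw_1+B(1-\Sigma)U=Pw_1=O(\eta)$ in space, pair the result with $\Psi_i$, and use (6). This gives

$$
\langle\Psi_i,[F''(U)w_1+B]\partial_jU\rangle=\operatorname{diag}(f'_*,0)_{ij}+O(\eta).
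$$

With $c=\cos\Omega$ we also have $S\partial_xU=\Sigma(c\,\partial_x-\sin\Omega\,\partial_y)U$ and $S\partial_yU=\Sigma(\sin\Omega\,\partial_x+c\,\partial_y)U$. Substituting these relations and (8) into (12), we find for $\lambda=O(\eta)$

$$
\begin{aligned}
(M_{xx},\,M_{xy})&=\big(\lambda+\eta|f'_*|(1-cz),\ -\eta|f'_*|z\sin\Omega\big)+O(\eta^2),\\
\tau(M_{yx},\,M_{yy})&=\big(p_x(z),\ \nu(1+\lambda)+p_y(z)\big)+O(\eta).
\end{aligned} \tag{20}
$$

Here $p_j$ are quadratic polynomials whose coefficients stay bounded as $\eta\to0$. The coefficient of $z^2$ in $p_j$ is $\Lambda\langle\Psi_y,BSGBS\partial_jU\rangle$.

Because $|c|<1$, the ratio $M_{xy}/M_{xx}$ is bounded in $\operatorname{Re}\lambda\ge0$. All zeros of $\det M$ in this half-plane therefore have bounded $\nu$. For such $\nu$, every subsequential limit of $\tau\det M/(\eta|f'_*|)$ has the form $\nu(1-cz)+p(z)$, where $p=(1-cz)p_y+z\sin\Omega\,p_x$ is at most cubic.

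The symmetry determines $p$ without further integrals. Its coefficient of $z^3$ is $-\Lambda\langle\Psi_y,BSGB\Sigma\partial_yU\rangle=-K$, by (6). The modes $Xu$ and $(\partial_x\pm i\partial_y)u$ are exact eigenfunctions with $\nu=0$ and $\nu=\pm i\Omega$. They fix the values of $p$ at the three distinct points $z=1,e^{\mp i\Omega}$. The limit is thus unique, and with $\Omega=\Omega_*$ it equals

$$
D(\nu)=\nu(1-cz)-h(1-z)^2+K(1-z)(1-2cz+z^2),\qquad z=e^{-\nu}. \tag{21}
$$

Since $D'(0)=(1-c)(1+2K)$, there is a positive real zero for $K<-1/2$. Now let $-1/2<K<K_H$. On the imaginary axis,

$$
\operatorname{Im}\,[e^{iq}D(iq)]=(\cos q-c)(q+2K\sin q).
$$

The second factor vanishes only at $q=0$, because $-1/(2K_H)\le q^{-1}\sin q\le1$. When $\cos q=c$, the real part equals $\Omega\sin\Omega-q\sin q$, which vanishes only for $q=\pm\Omega$. The only imaginary zeros are therefore $0$ and $\pm i\Omega$, and the displayed factorization shows that they are simple. Hence the number of zeros with $\operatorname{Re}\nu>0$ is the same throughout the window.

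To count these zeros we set $K=0$ and replace $h$ by $\varrho h$ with $0\le\varrho\le1$. At $\varrho=0$ there are none, and the zero at the origin is simple for all $\varrho$. Any other imaginary zero requires $\cos q=c$ and $q\sin q=\varrho\,\Omega\sin\Omega$. These conditions imply both $|q|=\varrho\Omega$ and $|q|\equiv\Omega\pmod{2\pi}$, which is impossible for $\varrho<1$ and $0<\Omega<2\pi$. The count is therefore zero. The three symmetry zeros are exact for $\eta>0$, so Hurwitz's theorem gives our second result.

**(II)** *Let (A) hold, let $s_*$ be a locking distance, and let $\Omega_*\in(0,2\pi)$ solve (19) with $K\neq-1/2$. For all sufficiently small $\eta$ and $\tau=\Lambda/\eta^2$, Eqs. (1) and (2) have a soliton that moves on a circle with angular velocity $[\Omega_*+O(\eta)]/\tau$ and radius*

$$
\frac{s_*}{2\sin(\Omega_*/2)}+O(\eta).
$$

*It is stable if $-1/2<K<K_H$ and unstable if $K<-1/2$.*

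Stable orbits occur whenever $\chi_*\ne0$, whatever its sign. In that case the odd periodic function $T(\cdot,s_*)$ is not identically zero, so it has a positive maximum at some $\Omega_m\in(0,2\pi)$. At $\Lambda=s_*\Omega_m/[2T(\Omega_m,s_*)]$, Eq. (19) holds with $K=0$. Hence *stable circular orbits exist in an open interval of $\eta^2\tau$ at arbitrarily weak feedback.* Reflection gives the opposite sense of rotation.

We turn to the role of the feedback phase and show that it produces locking distances with $\chi_*\ne0$. This can be decided from the soliton tails. Let $\hat L(\sigma)$ be the matrix obtained from $L_\infty$ by the substitution $\nabla^2\to\sigma$. We put $J=|E_b|^2$, $n_b=(I-1)/(1+J)$, $g=2C(1-i\alpha)$, and $\Gamma=\mu+i\theta-gn_b$. Below the lasing threshold, $\operatorname{Re}\Gamma>0$. The equation $\det[\hat L(\sigma)+\eta B]=0$ takes the form

$$
1+J-d\sigma+n_bJ\left[\frac{g}{\Gamma-i\sigma-\eta e^{i\varphi}}+\frac{g^*}{\Gamma^*+i\sigma-\eta e^{-i\varphi}}\right]=0. \tag{22}
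$$

At $\eta=0$ the two denominators add up to $2\operatorname{Re}\Gamma\ne0$, so neither vanishes at a root of the determinant. By (A) the operator $L_\infty$ is invertible, and the three roots can be written as $\sigma=\kappa^2$ with $\operatorname{Re}\kappa>0$. From now on $\kappa$ is the exponent with the smallest real part $\kappa'$. We suppose that it is simple and unique up to conjugation. The tails oscillate if $\kappa$ is nonreal and are monotone if it is real.

The functions $L_\infty U$ and $L_\infty^\dagger\Psi_j$ are at least quadratic in the tails, and so decay faster than the tails themselves. Iterating this observation continues the Fourier transforms $\hat U(k)$ and $\hat\Phi(k)$ meromorphically to a strip slightly wider than $|\operatorname{Im}k|\le\kappa'$, with rapid decay along the strip. With $\sigma=-k^2$, their only poles there are at $\kappa^2$ and its conjugate, and

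$$
\hat L^{-1}=\frac{\mathbf n_R\mathbf n_L^T}{\sigma-\kappa^2}+G_0+\dots,\qquad \hat U=\frac{A_U\mathbf n_R}{\sigma-\kappa^2}+\dots,\qquad \hat\Phi=\frac{A_\Phi\mathbf n_L}{\sigma-\kappa^2}+\dots \tag{23}
$$

Here $\mathbf n_R$ and $\mathbf n_L$ are the right and left null vectors of $\hat L(\kappa^2)$. We define $A=A_UA_\Phi$, $\beta=\mathbf n_L^TB\mathbf n_R$, and $m=\mathbf n_L^TBG_0B\mathbf n_R$.

By perturbation theory, the root of (22) is $\kappa^2-\eta\beta+O(\eta^2)$, and it is $\kappa^2+\eta^2m+O(\eta^3)$ if $\beta=0$. Expanding (22), we find, up to a nonzero factor,

$$
\beta\propto\frac{ge^{i\varphi}}{(\Gamma-i\kappa^2)^2}+\frac{g^*e^{-i\varphi}}{(\Gamma^*+i\kappa^2)^2}. \tag{24}
$$

For oscillating tails the two terms have different moduli, because $\operatorname{Re}\Gamma\operatorname{Im}\kappa^2\ne0$. Thus $\beta\ne0$ at every phase. For monotone tails, $\beta$ vanishes at a single phase $\varphi_\infty$ modulo $\pi$, where the first term of (24) is imaginary. At this phase, again up to nonzero factors,

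$$
m\propto\operatorname{Re}\frac{ge^{2i\varphi_\infty}}{(\Gamma-i\kappa^2)^3}\propto\operatorname{Re}\frac{g}{\Gamma-i\kappa^2}\propto1+J-d\kappa^2 .
$$

We exclude accidental degeneracies by the following assumption.

**(B)** The leading exponent $\kappa$ is simple and unique up to conjugation, and $\operatorname{Re}(A\sqrt\kappa)\ne0$. If $\kappa$ is real, then also $d\kappa^2\ne1+J$, and $f'(0)\neq0$ at $\varphi=\varphi_\infty$.

The last condition says that $\varphi_\infty$ is not an edge of the interval of phases in which (11) is positive.

Shifting the contour in the inverse Hankel transform converts a pole $(\sigma-\kappa^2)^{-j}$ into the far field

$$
\frac{(-1)^j}{(j-1)!}\Big(\frac r{2\kappa}\Big)^{j-1}\mathcal E(r)\,[1+O(1/r)],\qquad \mathcal E(r)=\frac{e^{-\kappa r}}{\sqrt{8\pi\kappa r}}, \tag{25}
$$

and this expansion may be differentiated. Let $F_1$ and $F_2$ be the radial functions with transforms $\hat\Phi^TB\hat U$ and $\hat\Phi^TB\hat L^{-1}B\hat U$. Then $f=-F_1'$, and $\hat F_1$ has a double pole with coefficient $A\beta$. The transform $\hat F_2$ has a triple pole with coefficient $A\beta^2$. When $\beta=0$, it has a double pole with coefficient $Am$.

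To relate $\chi$ to $F_2$, we put $\phi_+=L_\infty^{-1}B\Sigma\partial_yU$ and $\phi_-=(L_\infty^\dagger)^{-1}B^T\Sigma^{-1}\Psi_y$, so that $\chi=\langle L_\infty^\dagger\phi_-,GL_\infty\phi_+\rangle$. At a zero of $f$, Eq. (6) gives $PL_\infty\phi_+=0$ and $P^\dagger L_\infty^\dagger\phi_-=0$. Using $L_\infty=L-V$ and $GL=LG=1-P$, we obtain

$$
\chi=-\frac{F_2'(2s)}{2s}-\langle\phi_-,V\phi_+\rangle+\langle V^T\phi_-,GV\phi_+\rangle. \tag{26}
$$

The last two terms are small. Let $\rho_\pm=|(x\pm s,y)|$. By (25), $\phi_\pm=O\big(|y|(1+\rho_\pm)^{-1/2}e^{-\kappa'\rho_\pm}\big)$ and $V=O(e^{-\kappa'r})$. We also have $\rho_\pm\ge s\pm x$ and $1+s\le(1+\rho_\pm)(1+r)$. The second term of (26) is therefore $O(s^{-1}e^{-2\kappa's})$. For small $\delta>0$, the same inequalities bound the $L^2$ norms of $e^{\delta x}V\phi_+$ and $e^{-\delta x}V^T\phi_-$ by $O(s^{-1/2}e^{-\kappa's})$. Since $e^{\delta x}Ge^{-\delta x}$ is bounded, the third term obeys the same estimate as the second. Both are $o(|\mathcal E(2s)|)$.

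For large $s$ we thus have

$$
\begin{aligned}
f&=\tfrac12A\beta\,s\,\mathcal E(s)+\text{c.c.}+O(|\mathcal E(s)|),\\
\chi&=-\frac{A\beta^2}{4\kappa}\,s\,\mathcal E(2s)+\text{c.c.}+O(|\mathcal E(2s)|).
\end{aligned} \tag{27}
$$

The second formula holds at zeros of $f$, and the conjugate terms are omitted for real $\kappa$.

For oscillating tails, $f$ has infinitely many simple zeros of alternating slope at every phase. At these zeros $A\beta\mathcal E(s)$ is asymptotically imaginary. Since $\mathcal E(2s)=2\sqrt{\pi\kappa s}\,\mathcal E(s)^2$, at all distant zeros

$$
\chi=\sqrt\pi\,s^{3/2}\,|A\beta\mathcal E(s)|^2\left[\operatorname{Re}\frac1{A\sqrt\kappa}+o(1)\right]\ne0 .
$$

For monotone tails, (27) shows that each large $s$ is a zero of $f$ at a phase $\varphi=\varphi_\infty+\psi$ with $\psi=O(1/s)$. We insert $B=B(\varphi_\infty)\cos\psi+B(\varphi_\infty+\pi/2)\sin\psi$ into $\hat F_2$. The mixed terms have at most double poles and contribute $O(\psi)\mathcal E(2s)$ to (26). The term with $\sin^2\psi$ contributes $O(\psi^2s)\mathcal E(2s)$. Hence $\chi=\tfrac12Am\,\mathcal E(2s)[1+o(1)]\ne0$.

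Analyticity extends these conclusions to short distances. As in the theory of solitary waves [18], we use that $Y=(U,\Psi_x,\Psi_y)$ satisfies $Y=(1-\nabla^2)^{-1}\Pi(Y)$, where $\Pi$ is a cubic polynomial with $\Pi(0)=0$. Thus $\|\partial_x^{n+1}Y\|\le\|\partial_x^n\Pi(Y)\|$ in the algebra $H^2$. The series $\sum\|\partial_x^nY\|t^n/n!$ is then majorized by an analytic solution of $\dot\xi=\mathrm{const}\,(\xi+\xi^2+\xi^3)$. Consequently $f$ and $\chi$ are analytic in $s$.

Write $f=f_1\cos\varphi+f_2\sin\varphi$. By (27) and (B), no phase gives $f\equiv0$, so the Wronskian $f_1f_2'-f_2f_1'$ has only isolated zeros. At any other $s$, the equation $f=0$ selects two phases that differ by $\pi$. They give opposite nonzero slopes $f'$ and equal values of $\chi$. At these phases, $(f_1^2+f_2^2)\chi$ is obtained by replacing $B$ in (5) with $f_2B(0)-f_1B(\pi/2)$. It is therefore analytic in $s$, and we have just shown that it is not identically zero. This gives our third result.

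**(III)** *Let (A) and (B) hold. Every $s>0$ outside a discrete set is a locking distance with $\chi\ne0$ for exactly one feedback phase. These phases fill a nonempty open set. If the tails oscillate, every phase has infinitely many such locking distances. Each of these distances has a second threshold (18) and a family of stable circular orbits.*

The influence of the carrier decay rate can be given exactly for all $\gamma$ at which (A) holds. The profile $U$ does not depend on $\gamma$, which only multiplies the third row of $L$. The normalization of $\Psi_j$ then makes its field components proportional to $(1+b/\gamma)^{-1}$, with the constant $b$ of Eq. (11). Only these components enter (4) and (5), so the zeros of $f$ do not depend on $\gamma$.

At such a zero, $GB\Sigma U$ solves $L\phi=B\Sigma U$, whose right-hand side has no carrier component. It can therefore change with $\gamma$ only by a multiple of $\partial_xU$. This change does not affect $T$, because $\langle\Psi_y,BS\partial_xU\rangle=-(f/s)\sin\Omega=0$. Hence

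$$
T=\frac{T_\infty(\Omega)}{1+b/\gamma},\qquad\chi_*=\frac{\chi_\infty}{1+b/\gamma},\qquad \eta_1\simeq\sqrt{\frac{K_c\,(1+b/\gamma)}{\chi_\infty\,\tau}}, \tag{28}
$$

with $T_\infty$ and $\chi_\infty$ independent of $\gamma$. To leading order, both thresholds and the orbit radii depend on the delay and the carrier lifetime only through $\tau/(1+b/\gamma)$. For $b>0$, as found in Ref. [7], slow carriers raise the second threshold by the square root of the factor by which they raise the first.

In conclusion, the straight drift of a cavity soliton locked to its delayed image ends at a feedback rate proportional to $\tau^{-1/2}$, with the universal critical values $-1/2$ and $K_H$. On the same scale, a single soliton can circle stably without any boundary or inhomogeneity. The results assume a stable soliton without feedback, and the proof that $\chi_*\ne0$ also uses the nondegeneracy conditions (B). We have not evaluated $s_*$ and $\chi_*$ for a particular device, nor determined the motion that develops beyond the oscillatory threshold. A quantitative comparison with experiment should also include the second round trip in the external cavity, which Eq. (1) neglects and which enters at the same order $\eta^2$.

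---

[1] L. Spinelli, G. Tissoni, M. Brambilla, F. Prati, and L. A. Lugiato, Phys. Rev. A **58**, 2542 (1998).

[2] S. Barland *et al.*, Nature **419**, 699 (2002).

[3] S. V. Fedorov, A. G. Vladimirov, G. V. Khodova, and N. N. Rosanov, Phys. Rev. E **61**, 5814 (2000).

[4] A. J. Scroggie, J. M. McSloy, and W. J. Firth, Phys. Rev. E **66**, 036607 (2002).

[5] M. Tlidi, A. G. Vladimirov, D. Pieroux, and D. Turaev, Phys. Rev. Lett. **103**, 103904 (2009).

[6] S. V. Gurevich and R. Friedrich, Phys. Rev. Lett. **110**, 014101 (2013).

[7] A. Pimenov, A. G. Vladimirov, S. V. Gurevich, K. Panajotov, G. Huyet, and M. Tlidi, Phys. Rev. A **88**, 053830 (2013); arXiv:1307.0296.

[8] A. G. Vladimirov, A. Pimenov, S. V. Gurevich, K. Panajotov, E. Averlant, and M. Tlidi, Phil. Trans. R. Soc. A **372**, 20140013 (2014); arXiv:1408.4667.

[9] D. Puzyrev, A. G. Vladimirov, S. V. Gurevich, and S. Yanchuk, Phys. Rev. A **93**, 041801(R) (2016).

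[10] T. Schemmelmann, F. Tabbert, A. Pimenov, A. G. Vladimirov, and S. V. Gurevich, Chaos **27**, 114304 (2017); arXiv:1704.08869.

[11] R. A. Kopp and S. H. L. Klapp, Phys. Rev. E **107**, 024611 (2023); arXiv:2210.03182.

[12] F. Prati, G. Tissoni, L. A. Lugiato, K. M. Aghdami, and M. Brambilla, Eur. Phys. J. D **59**, 73 (2010).

[13] T. Ohta and T. Ohkuma, Phys. Rev. Lett. **102**, 154101 (2009).

[14] A. U. Oza, R. R. Rosales, and J. W. M. Bush, Chaos **28**, 096106 (2018).

[15] A. Bátkai and S. Piazzera, *Semigroups for Delay Equations* (A K Peters, Wellesley, 2005).

[16] J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).

[17] M. Lichtner, M. Wolfrum, and S. Yanchuk, SIAM J. Math. Anal. **43**, 788 (2011).

[18] J. L. Bona and Y. A. Li, J. Math. Pures Appl. **76**, 377 (1997).
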